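\documentclass[reqno,english]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{{\bf p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\mathrm{rk}_d}
\newcommand{\cl}{\operatorname{cl}_d}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the $d$-rigidity phase transition in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peled recently proved that, for every $d\ge2$, the generic $d$-rigidity of $G(n,c/n)$ changes abruptly at the $d$-orientability threshold $c_d$. Below $c_d$ the graph is a.a.s.\ independent in the rigidity matroid. Above $c_d$ its rank is asymptotically the one dictated by its $(d+1)$-core, and its closure contains a giant clique. His argument rests on the spectral theory of unbounded operators on Galton--Watson trees.

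We give a short proof of the same statements that uses only finite-dimensional linear algebra and basic probability. We pin a small random set of vertices, and compare the number of stresses created by one new vertex with the number created by a few new edges. The rank formula follows also for the hyperconnectivity and cofactor matroids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Erd\H{o}s and R\'enyi \cite{ER} discovered that $G(n,c/n)$ acquires a giant component, and linearly many independent cycles, as $c$ passes $1$. Connectivity is the one-dimensional case of generic rigidity, so one may look for a similar transition in every dimension $d$. In the plane, where Laman's characterization \cite{Laman} is available, it was found by Kasiviswanathan, Moore and Theran \cite{KMT}. For $d\ge3$ it was established by Peled \cite{Peled}, and it has since been applied to the enumeration of minimally rigid graphs \cite{GP}. (The whole graph becomes rigid much later, when its minimum degree reaches $d$ \cite{JSS,LNPR}.) The purpose of this paper is to give an elementary proof of Peled's result.

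Fix $d\ge2$, and place the vertices of a graph $G=(V,E)$ at generic points $\p(v)\in\R^d$. The \emph{rigidity matrix} $R(G)$ sends $q:V\to\R^d$ to the vector
\[
\big(\langle q(u)-q(v),\,\p(u)-\p(v)\rangle\big)_{uv\in E}\,.
\]
Its rank $\rk(G)$ does not depend on the generic placement. The graph is \emph{$d$-independent} if $\rk(G)=|E|$. It is \emph{$d$-rigid} if it is complete, or if $|V|>d$ and $\rk(G)=d|V|-\binom{d+1}2$; see \cite{AR,GSS} for the geometric meaning. We measure the failure of independence by
\[
s(G)=|E|-\rk(G)\,.
\]

The \emph{$(d+1)$-core} of $G$ is its largest subgraph of minimum degree at least $d+1$. If the core has $n_{d+1}$ vertices and $m_{d+1}$ edges, then its $m_{d+1}$ rows are supported on $dn_{d+1}$ columns, so
\begin{equation}\label{eq:easy}
s(G)\ge m_{d+1}-dn_{d+1}\,.
\end{equation}
Write $\pi_k(\lambda)=\P(\Poi(\lambda)\ge k)$, and let $\hat p=\hat p(c)$ be the largest $p\in[0,1]$ with $p=\pi_d(cp)$. Let $\gamma_d=\inf\{c:\hat p(c)>0\}$. By the theorem of Pittel, Spencer and Wormald \cite{PSW} (see also \cite{JL}), for $c>\gamma_d$ the core of $G(n,c/n)$ satisfies
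\begin{equation}\label{eq:core}
n_{d+1}=\big(\pi_{d+1}(c\hat p)+o(1)\big)n,\qquad m_{d+1}=\Big(\frac{c\hat p^2}2+o(1)\Big)n
\end{equation}
asymptotically almost surely (a.a.s.). The limiting edge density of the core thus reaches $d$ at
\begin{equation}\label{eq:cd}
c_d=\inf\Big\{c:\ \hat p>0\ \text{ and }\ \frac{c\hat p^2}2\ge d\,\pi_{d+1}(c\hat p)\Big\}\,.
\end{equation}
This constant is also the threshold for $d$-orientability \cite{CSW,FR}, a fact we do not use.

\begin{theorem}[Peled {\cite[Theorem 1.1]{Peled}}]\label{thm:rank}
Let $d\ge2$ and $c>0$ be fixed, and let $G\sim G(n,c/n)$.
\begin{enumerate}
\item For $c<c_d$, a.a.s.\ $G$ is $d$-independent.
\item For $c>c_d$, a.a.s.\ $G$ is not $d$-independent, and
\[
\rk(G)=(1+o(1))\Big(\frac c2+d\,\pi_{d+1}(c\hat p)-\frac{c\hat p^2}2\Big)n\,.
\]
\end{enumerate}
\end{theorem}

The second half of the transition concerns the \emph{closure} $\cl(G)$, the graph of all pairs $e$ of vertices with $\rk(G+e)=\rk(G)$. The \emph{$((d+1)+d)$-core} $\widehat G$ is grown from the $(d+1)$-core by absorbing, as long as possible, a vertex with at least $d$ neighbors in the current set.

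\begin{theorem}[Peled {\cite[Theorem 1.2]{Peled}}]\label{thm:closure}
Let $d\ge2$ and $c>0$ be fixed, and let $G\sim G(n,c/n)$.
\begin{enumerate}
\item For $c<c_d$, a.a.s.
\begin{enumerate}
\item every induced $d$-rigid subgraph of $G$ has at most $3$ vertices;
\item $|\cl(G)\setminus E(G)|=o(n)$, and all cliques of $\cl(G)$ have $o(\sqrt n)$ vertices.
\end{enumerate}
\item For $c>c_d$, a.a.s.\ a largest clique of $\cl(G)$ has $(\hat p+o(1))n$ vertices, and misses only $o(n)$ vertices of $\widehat G$.
\end{enumerate}
\end{theorem}

The difficulty in both theorems is to bound $s(G)$ from above. In \cite{Peled}, following \cite{BLS,LP}, this is done by passing to the Galton--Watson limit. That route requires essential self-adjointness of an unbounded operator, convergence of its spectral measures, a matrix-valued resolvent recursion, and the solution of this recursion in expectation.

We replace all of these steps by a single comparison. Pin each vertex with a small probability, and let $f$ be the fraction of vertices that can no longer move. A new vertex of average degree $c$ raises $s$, on average, by at most about $\E(\Poi(cf)-d)_+$. Adding $c/2$ random edges raises it by at least about $cf^2/2$. Starting from $G(n,\frac c{n+1})$, the first operation gives $G(n+1,\frac c{n+1})$ and the second gives $G(n,\frac cn)$. So $\E s$ grows with $n$ at a rate of at most
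\[
\max_{f\in[0,1]}\Big(\E(\Poi(cf)-d)_+-\frac{cf^2}2\Big)\,,
\]
and this maximum matches \eqref{eq:easy}. We never need to determine $f$.

This kind of comparison is the Aizenman--Sims--Starr scheme \cite{ASS}. It was combined with pinning, a device from coding theory \cite{Montanari}, to compute ranks of sparse random matrices by Ayre, Coja-Oghlan, Gao and M\"uller \cite{ACGM} and by Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR}. Our plan and the notion of a frozen vertex come from these works. Their theorems do not cover $R(G)$, in which all rows at a vertex involve the same point $\p(v)$. What we add is Lemma~\ref{lem:vertex}, which handles this dependence using only the genericity of the \emph{new} point, and a form of the pinning lemma (Lemma~\ref{lem:pin}) that follows from monotonicity in a few lines. The deductions from the estimate on $s(G)$ follow the outline of \cite[Section 6.2]{Peled}, with shortcuts that we point out along the way. No result of \cite{Peled} is assumed.

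Section~\ref{sec:prelim} collects background. Section~\ref{sec:pinned} contains three lemmas on pinned frameworks, and Section~\ref{sec:main} combines them into the upper bound on $\E s(G)$. The two theorems are derived in Section~\ref{sec:app}, and Section~\ref{sec:disc} discusses the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Infinitesimal rigidity}
Our graphs have positive integers as vertices. We fix once and for all points $\p(1),\p(2),\ldots\in\R^d$ whose coordinates are algebraically independent over $\Q$. In particular, for each $v$, any $d$ of the vectors $\p(v)-\p(u)$, $u\ne v$, are linearly independent.

A \emph{circuit} is a graph formed by a minimal linearly dependent set of rows of the rigidity matrix. Looking at the $d$ columns of one vertex, we obtain two standard facts. First, every circuit has minimum degree at least $d+1$. Second, attaching a new vertex by at most $d$ edges raises the rank by the number of these edges. Hence a graph built from $K_d$ by repeatedly attaching vertices of degree $d$ is $d$-rigid. Note also that a $d$-rigid subgraph of $\cl(G)$ spans a clique of $\cl(G)$.

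\subsection{Sparse random graphs}
Apart from \eqref{eq:core}, we need two well-known facts about $G\sim G(n,c/n)$. The first is a first moment bound, cf.\ \cite{Luczak}.

\begin{claim}\label{clm:sparse}
There is $\alpha=\alpha(c)>0$ such that a.a.s., for all $1\le k\le\alpha n$, every $k$ vertices of $G$ span fewer than $5k/4$ edges.
\end{claim}
\begin{proof}
Let $C=e(ec)^{5/4}$, and take $\alpha$ with $ec\alpha\le1$ and $C\alpha^{1/4}\le1/2$. With $j=\lceil5k/4\rceil$, the claim fails for a given $k\le\alpha n$ with probability at most
\[
\binom nk\binom{\binom k2}{j}\Big(\frac cn\Big)^j\le\Big(\frac{en}k\Big)^k\Big(\frac{eck}n\Big)^{5k/4}=\big(C(k/n)^{1/4}\big)^k\le2^{-k}.
\]
The sum over $k$ tends to $0$ by dominated convergence.
\end{proof}

The second is local convergence \cite[Chapter 2]{Hofstad}, which is used only for Theorem~\ref{thm:closure}(2). Fix $r$ and a property of rooted graphs. The fraction of vertices of $G$ whose ball of radius $r$ has the property converges, in probability, to the probability that a $\Poi(c)$ Galton--Watson tree cut at depth $r$ has it.

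\subsection{A variational formula}
For $\lambda,p\ge0$ let
\[
g(\lambda)=\E(\Poi(\lambda)-d)_+,\qquad \psi_c(p)=g(cp)-\frac{cp^2}2,\qquad \Psi(c)=\max_{p\ge0}\psi_c(p)\,.
\]
We have $g(\lambda)=\lambda\pi_d(\lambda)-d\pi_{d+1}(\lambda)$ and $g'=\pi_d$, so $g$ is $1$-Lipschitz. Up to an additive constant, $\psi_c$ is the function $\phi$ that is maximized in \cite[Section 6]{Peled}.

\begin{claim}\label{clm:Psi}
If $c<c_d$ then $\Psi(c)=0$. If $c>c_d$ then
\[
\Psi(c)=\frac{c\hat p^2}2-d\,\pi_{d+1}(c\hat p)>0\qquad\text{and}\qquad\liminf_{b\uparrow c}\frac{\Psi(c)-\Psi(b)}{c-b}\ge\frac{\hat p^2}2\,.
\]
\end{claim}
\begin{proof}
The derivative $\psi_c'(p)=c(\pi_d(cp)-p)$ vanishes at $0$ and is negative for $p\ge1$. The second derivative $\psi_c''(p)=c^2\P(\Poi(cp)=d-1)-c$ strictly increases up to a peak and then strictly decreases. Suppose that $p>0$ maximizes $\psi_c$. By Rolle's theorem, $\psi_c''(\xi)=0\ge\psi_c''(p)$ for some $\xi\in(0,p)$, so $p$ lies beyond the peak. Then $\psi_c''$, and hence $\psi_c'$, is negative on $(p,\infty)$, which means that $p=\hat p$. Thus only $0$ and $\hat p$ can be maximizers, and their values are
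\[
\psi_c(0)=0,\qquad\psi_c(\hat p)=\frac{c\hat p^2}2-d\,\pi_{d+1}(c\hat p)\,.
\]
By \eqref{eq:cd}, this gives $\Psi(c)=0$ for $c<c_d$.

Let $c>c_d$. For any $b<c$, putting $\lambda=b\hat p(b)$,
\begin{equation}\label{eq:compare}
\Psi(c)\ge g(\lambda)-\frac{\lambda^2}{2c}=\psi_b(\hat p(b))+(c-b)\,\frac{b\,\hat p(b)^2}{2c}\,.
\end{equation}
Taking $b$ from the set in \eqref{eq:cd} shows that $\Psi(c)>0$, so $\hat p(c)$ is the unique maximizer of $\psi_c$. In the same way $\hat p(b)$ maximizes $\psi_b$ for $c_d<b<c$. As $b\uparrow c$, every limit point of $\hat p(b)$ maximizes $\psi_c$, whence $\hat p(b)\to\hat p(c)$. The last assertion now follows from \eqref{eq:compare}.
\end{proof}

\section{Pinned frameworks}\label{sec:pinned}

\subsection{Stresses and frozen vertices}
Let $G=(V,E)$ be a graph and $P\subseteq V$ a set of \emph{pinned} vertices. Let $R(G,P)$ be the matrix $R(G)$ with the columns of $P$ deleted. Its kernel consists of the \emph{motions} of $(G,P)$: the maps $q:V\to\R^d$ that vanish on $P$ and satisfy $R(G)q=0$. Its left kernel consists of the \emph{stresses} of $(G,P)$: the vectors $\omega\in\R^E$ with
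\begin{equation}\label{eq:equil}
\sum_{u:\,uv\in E}\omega_{uv}\,(\p(v)-\p(u))=0\qquad\text{for every }v\in V\setminus P\,.
\end{equation}
The dimension of the space of stresses is
\[
s(G,P)=|E|-\rank R(G,P)\ \ge\ s(G)\,.
\]
A vertex is \emph{frozen} if every motion of $(G,P)$ vanishes on it. The set $F(G,P)$ of frozen vertices contains $P$, and it can only grow when $P$ grows.

\begin{lemma}[Adding edges]\label{lem:edges}
Let $G'$ arise from $G$ by adding edges, $j$ of which have both ends in $F(G,P)$. Then $s(G',P)\ge s(G,P)+j$.
\end{lemma}
\begin{proof}
The rows of these $j$ edges annihilate the kernel of $R(G,P)$, so they lie in its row space. Every other new row raises the rank by at most $1$.
\end{proof}

Next we add a vertex with neighborhood $N\subseteq V$. The relevant neighbors are those that are frozen once all the other neighbors are pinned:
\[
N^*=\big\{u\in N:\ u\in F\big(G,\,P\cup(N\setminus\{u\})\big)\big\}\,.
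\]

\begin{lemma}[Adding a vertex]\label{lem:vertex}
Let $G^+$ arise from $G$ by joining a new vertex $w$ to $N$. Then
\[
s(G^+,P)\le s(G,P)+(|N^*|-d)_+\,.
\]
\end{lemma}
\begin{proof}
Let $\omega$ be a stress of $(G^+,P)$. We first show that $\omega_{uw}=0$ for every $u\in N\setminus N^*$. There is a motion $q$ of $G$ that vanishes on $P\cup(N\setminus\{u\})$ and has $q(u)\ne0$. Such motions are the solutions of a linear system over the field $K$ generated by the coordinates of $\p(v)$, $v\in V$, so we may take $q$ with entries in $K$. The coordinates of $\p(w)$ are algebraically independent over $K$, and therefore
\[
\langle q(u),\,\p(u)-\p(w)\rangle\ne0\,.
\]
Extend $q$ by $q(w)=0$. Then $R(G^+)q$ is nonzero at the edge $uw$ and zero at every other edge. Since $q$ vanishes on $P$, we have $\omega^{T}R(G^+)q=0$, and so $\omega_{uw}=0$.

Now \eqref{eq:equil} at $w$ says that $(\omega_{uw})_{u\in N^*}$ is a linear dependence among the vectors $\p(w)-\p(u)$, $u\in N^*$. These dependences form a space of dimension $(|N^*|-d)_+$. The stresses whose dependence is zero vanish on all the new edges, so they are stresses of $(G,P)$.
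\end{proof}

\subsection{Random pinning}
A subset of $[n]$ is \emph{$\theta$-random} if it contains each element independently with probability $\theta$. When $P$ is random and of linear size, pinning a few more vertices hardly changes its distribution. By monotonicity, it then hardly changes the frozen set.

\begin{lemma}[Pinning]\label{lem:pin}
Let $G$ be a graph on $[n]$, and let $\eps,\rho>0$ with $\eps+\rho\le1/2$. If $P$ is $\eps$-random and $N$ is $\rho$-random and independent of $P$, then
\[
\E\,|N^*\setminus F(G,P)|\le n\rho^2\sqrt{2n/\eps}\,.
\]
\end{lemma}
\begin{proof}
Fix $u\in[n]$, and let $h(\theta)=\P(u\in F(G,Q))$ for a $\theta$-random set $Q$. Differentiating the weights $\theta^{|Q|}(1-\theta)^{n-|Q|}$ and applying Cauchy--Schwarz gives, for $\eps\le\theta\le1/2$,
\[
h'(\theta)=\frac{\E\big[\mathbf 1_{u\in F(G,Q)}\,(|Q|-\theta n)\big]}{\theta(1-\theta)}\le\sqrt{\frac n{\theta(1-\theta)}}\le\sqrt{2n/\eps}\,.
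\]
The event $u\in N$ is independent of the pair $(P,N\setminus\{u\})$, and $P\cup N$ is $(\eps+\rho-\eps\rho)$-random. Using the monotonicity of $F(G,\cdot)$ in the second and third lines,
\begin{align*}
\P\big(u\in N^*\setminus F(G,P)\big)&=\rho\,\P\big(u\in F(G,P\cup(N\setminus\{u\}))\setminus F(G,P)\big)\\
&\le\rho\,\P\big(u\in F(G,P\cup N)\setminus F(G,P)\big)\\
&=\rho\,\big(h(\eps+\rho-\eps\rho)-h(\eps)\big)\ \le\ \rho^2\sqrt{2n/\eps}\,.
\end{align*}
It remains to sum over $u$.
\end{proof}

\section{Stresses in random graphs}\label{sec:main}

We can now prove the main estimate.

\begin{theorem}\label{thm:upper}
For every fixed $c>0$, $\ \E\,s(G(n,c/n))\le(\Psi(c)+o(1))n$.
\end{theorem}
\begin{proof}
Fix $0<\eps<1/2$; implied constants may depend on $c$ and $\eps$. Let $a_n$ be the expectation of $s(G(n,c/n),P)$, where $P\subseteq[n]$ is $\eps$-random and independent of the graph. We show that
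\begin{equation}\label{eq:increment}
a_{n+1}-a_n\le\Psi(c)+c\eps+O(n^{-1/2})\,.
\end{equation}
Summing over $n$ then gives $\E\,s(G(n,c/n))\le a_n\le(\Psi(c)+c\eps+o(1))n$, and the theorem follows since $\eps$ is arbitrary.

Put $\rho=c/(n+1)$. Sample independently a graph $G\sim G(n,\rho)$, an $\eps$-random set $P$ and a $\rho$-random set $N$. Write $F=F(G,P)$ and $f=|F|/n$.

\emph{Adding a vertex.} Joining $w=n+1$ to $N$ produces $G^+\sim G(n+1,\rho)$. We pin $w$ independently with probability $\eps$. If $w$ is pinned, the matrix $R(G,P)$ gains $|N|$ rows and no columns, so $s$ grows by at most $|N|$; note that $\E|N|\le c$. If $w$ is not pinned, Lemma~\ref{lem:vertex} shows that $s$ grows by at most
\[
(|N^*|-d)_+\le(|N\cap F|-d)_++|N^*\setminus F|\,.
\]
The last term has expectation $O(n^{-1/2})$ by Lemma~\ref{lem:pin}. Given $G$ and $P$, the variable $|N\cap F|\sim\Bin(fn,\rho)$ is stochastically dominated by a Poisson variable of mean $-fn\log(1-\rho)=cf+O(1/n)$. Since $g$ is $1$-Lipschitz, we obtain
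\begin{equation}\label{eq:vertex}
a_{n+1}-\E\,s(G,P)\le\E\,g(cf)+c\eps+O(n^{-1/2})\,.
\end{equation}

\emph{Adding edges.} Adding each non-edge of $G$ independently with probability
\[
\rho'=\frac{c/n-\rho}{1-\rho}=\frac c{n^2}+O(n^{-3})
\]
produces $G(n,c/n)$. At least $\binom{fn}2-|E(G)|$ non-edges lie inside $F$, and $\E|E(G)|=O(n)$. So by Lemma~\ref{lem:edges},
\begin{equation}\label{eq:edges}
a_n-\E\,s(G,P)\ge\rho'\,\E\Big[\binom{fn}2-|E(G)|\Big]=\E\,\frac{cf^2}2-O(1/n)\,.
\end{equation}

Subtracting \eqref{eq:edges} from \eqref{eq:vertex} gives $a_{n+1}-a_n\le\E\,\psi_c(f)+c\eps+O(n^{-1/2})$. As $\psi_c(f)\le\Psi(c)$, this proves \eqref{eq:increment}.
\end{proof}

\section{Applications}\label{sec:app}

From now on nothing is pinned. For $G\sim G(n,c/n)$ and a fixed pair $e$ of vertices, let
\[
S_n(c)=\E\,s(G),\qquad x_n(c)=\P\big(e\in\cl(G-e)\big)\,.
\]
The function $x_n$ is nondecreasing. The difference $s(G+e)-s(G-e)$ is the indicator of the event $e\in\cl(G-e)$, so differentiating with respect to the edge probability gives
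\begin{equation}\label{eq:russo}
S_n'(c)=\frac{n-1}2\,x_n(c)\,.
\end{equation}
We use this identity in place of the edge-by-edge deletion and exposure arguments of \cite{Peled}.

\subsection{The rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
(1) Choose $b\in(c,c_d)$. By Theorem~\ref{thm:upper} and Claim~\ref{clm:Psi}, $S_n(b)=o(n)$. By \eqref{eq:russo}, $S_n(b)\ge(b-c)\frac{n-1}2x_n(c)$, so $x_n(c)=o(1)$.

A pair $e$ lies in a circuit of $G$ exactly when the two independent events $e\in E(G)$ and $e\in\cl(G-e)$ occur. The expected number of edges in circuits is therefore $\binom n2\frac cn\,x_n(c)=o(n)$, and a.a.s.\ there are fewer than $\alpha n$ of them. But circuits have minimum degree at least $3$, so by Claim~\ref{clm:sparse} a.a.s.\ every circuit of $G$ has more than $\alpha n$ edges. Hence a.a.s.\ $G$ has no circuit.

(2) Let $X=s(G)/n\ge0$. By \eqref{eq:easy}, \eqref{eq:core} and Claim~\ref{clm:Psi}, a.a.s.\ $X\ge\Psi(c)-o(1)$, whence $\E(\Psi(c)-X)_+\to0$. Together with Theorem~\ref{thm:upper}, this yields
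\begin{equation}\label{eq:L1}
\E|X-\Psi(c)|=\E X-\Psi(c)+2\,\E(\Psi(c)-X)_+\to0\,.
\end{equation}
So a.a.s.\ $s(G)=(\Psi(c)+o(1))n>0$ and $\rk(G)=|E(G)|-s(G)=(c/2-\Psi(c)+o(1))n$. By Claim~\ref{clm:Psi}, $c/2-\Psi(c)$ is the positive constant in the statement.
\end{proof}

\subsection{The closure}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(1)]
Choose $b\in(c,c_d)$, and obtain $G'\sim G(n,b/n)$ by adding each non-edge of $G$ with probability $(b-c)/(n-c)$. Let $Y=|\cl(G)\setminus E(G)|$. If one of these $Y$ pairs is added then $G'$ is dependent. By Theorem~\ref{thm:rank}(1),
\[
1-o(1)=\P(G'\text{ is $d$-independent})\le\E\,e^{-(b-c)Y/n},
\]
so a.a.s.\ $Y=o(n)$. If $G$ is $d$-independent, any $k$ vertices span at most $dk$ of its edges. A $k$-clique in the closure then forces $\binom k2-dk\le Y$, so $k=o(\sqrt n)$. This proves (b).

A $d$-rigid subgraph on $k\ge4$ vertices spans a clique in the closure, so $k=o(\sqrt n)$. It also has at least $2k-3\ge5k/4$ edges, which Claim~\ref{clm:sparse} rules out. This proves (a).
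\end{proof}

For the supercritical case we compare the closure with a locally defined set, as in \cite{Peled}. For $r\ge1$, let $W_r$ be the set of vertices $v$ whose ball of radius $r$ contains either a cycle or a complete $d$-ary tree of height $r$ rooted at $v$. Set $q_0=1$ and $q_{r+1}=\pi_d(cq_r)$. Then $q_r$ is the probability that the Galton--Watson tree contains such a $d$-ary tree at its root, and $q_r\downarrow\hat p$. By local convergence,
\begin{equation}\label{eq:Wr}
|W_r|/n\to q_r\quad\text{in probability.}
\end{equation}
The next claim is proved in \cite{Peled} with the help of the tree recursion; circuits give it directly.

\begin{claim}\label{clm:W}
Let $v$ be a vertex of a graph $G$. If $uv\in\cl(G)$ for some $u$ at distance greater than $r$ from $v$, or if $v\in V(\widehat G)$, then $v\in W_r$.
\end{claim}
\begin{proof}
We may assume that the ball of radius $r$ around $v$ is a tree. It suffices to find a family of non-backtracking walks from $v$, including the trivial walk, in which each walk of length less than $r$ has at least $d$ one-step extensions.

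In the first case $G+uv$ has a circuit $C$ through $uv$. In $C-uv$, the vertex $v$ has degree at least $d$, and every other vertex except $u$ has degree at least $d+1$. Since $u$ is outside the ball, the non-backtracking walks in $C-uv$ will do.

In the second case, direct an arc from each vertex of the $(d+1)$-core to all its neighbors in that core. From each absorbed vertex, direct arcs to $d$ neighbors that were present before it. Only edges of the $(d+1)$-core can be directed both ways, so the non-backtracking directed walks will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(2)]
For $b\in(c_d,c)$, \eqref{eq:russo} and \eqref{eq:L1} give
\[
x_n(c)\ge\frac2{n-1}\cdot\frac{S_n(c)-S_n(b)}{c-b}=2\,\frac{\Psi(c)-\Psi(b)}{c-b}+o(1)\,.
\]
Letting $b\uparrow c$ and using Claim~\ref{clm:Psi}, we find that
\begin{equation}\label{eq:dense}
\E|\cl(G)|\ge\binom n2x_n(c)\ge(\hat p^2-o(1))\frac{n^2}2\,.
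\end{equation}

Fix $0<\delta<\hat p/(d+3)$ and then $r$ with $q_r\le\hat p+\delta^3$, and write $W=W_r$. Let $B$ be the number of edges of $\cl(G)$ with an end outside $W$. By Claim~\ref{clm:W}, the ends of such an edge are within distance $r$ in $G$, so $\E B\le\sum_{j\le r}c^jn=O(n)$. Let $M$ be the number of pairs inside $W$ that are not in $\cl(G)$. Then $M=\binom{|W|}2-|\cl(G)|+B$, so by \eqref{eq:Wr} and \eqref{eq:dense},
\[
\E M\le(q_r^2-\hat p^2+o(1))\frac{n^2}2\le(\delta^3+o(1))n^2\,.
\]
Thus, with probability at least $1-\delta-o(1)$,
\[
M\le\delta^2n^2,\qquad B=o(n^2),\qquad|W|=(q_r+o(1))n\,.
\]
Assume that these three estimates hold.

We now find a large clique. (In \cite{Peled} this step uses the minimum degree theorem of \cite{KLM}.) Call a vertex of $W$ \emph{good} if in $\cl(G)$ it has at most $\delta n$ non-neighbors in $W$. At most $2\delta n$ vertices of $W$ are not good, and $|W|>(d+3)\delta n$ for large $n$. So we can greedily choose $d$ good vertices that are pairwise adjacent in $\cl(G)$. Together with their common neighbors in $W$, they form a set of at least $|W|-d\delta n$ vertices. On this set $\cl(G)$ contains a graph built from $K_d$ by attaching vertices of degree $d$. That graph is $d$-rigid, so the set is a clique of $\cl(G)$.

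Let $A$ be any largest clique of $\cl(G)$, so that $|A|\ge|W|-d\delta n\ge\delta n$. Since $|A\setminus W|\,(|A|-1)\le2B$, we have $|A\setminus W|=o(n)$. Consequently
\[
|W\setminus A|=|W|-|A|+|A\setminus W|\le(d\delta+o(1))n\,.
\]
It follows that $\big||A|-\hat pn\big|\le(d\delta+\delta^3+o(1))n$. Also $V(\widehat G)\subseteq W$ by Claim~\ref{clm:W}, so $|V(\widehat G)\setminus A|\le(d\delta+o(1))n$. Since $\delta$ is arbitrarily small, the theorem follows.
\end{proof}

\section{Discussion}\label{sec:disc}

\begin{enumerate}
\item Peled asks in \cite[Section 7]{Peled} about other abstract rigidity matroids. Our proof of Theorem~\ref{thm:rank} uses only that the row of an edge is supported on the $d$-column blocks of its two ends and is polynomial in their generic positions, together with two properties:
\begin{itemize}
\item any $d$ rows at a vertex $v$ are linearly independent within the block of $v$;
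\item the block at $u$ of the row $uw$ is not orthogonal to any nonzero vector defined over the field generated by the points other than $\p(w)$.
\end{itemize}
In the $d$-hyperconnectivity matroid \cite{Kalai} this block is $\pm\p(w)$. In the $C^{d-2}_{d-1}$-cofactor matroid \cite{Whiteley} it is, up to sign, the vector of monomials of degree $d-1$ in $\p(u)-\p(w)\in\R^2$. Both properties hold in each case, so Theorem~\ref{thm:rank} is valid for these matroids, with the same threshold and the same rank.

\item Our argument relies on the independence of the edges in $G(n,c/n)$. It does not reprove the further results of \cite{Peled} on other degree distributions, on regular graphs of high girth, and on infinite trees. It would be interesting to have an equally short proof for graphs of high girth, where there is no randomness in the graph to exploit.
\end{enumerate}

\end{document}
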